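\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Q{\mathbf{Q}}
\def\M{\mathcal{M}}
\def\esssup{\operatorname{ess\,sup}}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary polymers are product or non-Gibbsian]{Stationary solutions of random polymer models\\are either product measures or non-Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exactly solvable planar polymer models have stationary solutions with independent increments. For general weights, stationary solutions exist, but little is known about their form. We show that there is no intermediate level of solvability: if the stationary increments along a row form a Gibbs measure, for instance a Markov chain of any order with positive transition probabilities, then they are independent. This holds at both positive and zero temperature, for integrable weights with an exponential lower tail, apart from an explicit class of exceptions. No regularity of the weight distribution is needed. For site weights, it follows that the stationary measures are non-Gibbsian unless the model is the inverse-gamma polymer or exponential/geometric last passage percolation. Under further assumptions, we also rule out finite dependence, hidden Markov structure and uniform mixing. Finally, we give a counterexample to a conjecture of Ganesh, O'Connell and Prabhakar, according to which a product description should survive at the level of large deviations.
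\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS}, Croydon and Sasada derived the explicit stationary solutions of a number of random polymer models, and of their zero-temperature limits, from a few bijections that preserve independence. Earlier, Chaumont and Noack \cite{CN} had shown that, within a smooth class of models, only the four beta-gamma polymers have solutions of this kind. Both works look for solutions of product form. The aim of this article is to determine what is missed by doing so.

To treat both temperatures at once, write $x\oplus y$ for $\log(e^x+e^y)$ at positive temperature, and for $\max\{x,y\}$ at zero temperature. Given i.i.d.\ pairs of real weights $(u_{i,k},v_{i,k})$ with law $\tilde\mu$, the logarithm of the partition function, or the last passage time, satisfies
\begin{equation}\label{hrec}
h_{i,k}=(h_{i-1,k}+u_{i,k})\oplus(h_{i,k-1}+v_{i,k}).
\end{equation}
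The case $u=v$ is that of site weights, and directed first passage percolation is obtained by changing signs. The horizontal and vertical increments of $h$ are updated by the map
\[R\big((u,v),U,V\big):=\big(u\oplus(v+U-V),\ (u+V-U)\oplus v\big),\]
and the equation studied in \cite{CN,CS} is, in these coordinates,
\begin{equation}\label{Rinv}
R(\tilde\mu\times\mu\times\nu)=\mu\times\nu.
\end{equation}
A solution gives an i.i.d.\ law for a row of horizontal increments that is preserved from one row to the next.

Stationary laws for a row exist far more generally. For site weights, they were constructed as fixed points of queues in \cite{MP}, and they describe the Busemann functions of the model, see \cite{GRS,JRA}. They determine the limiting free energy and the constants in the KPZ scaling theory, so it is natural to seek a description of them when \eqref{Rinv} has no solution. The obvious candidates are Markov chains and, more generally, one-dimensional Gibbs measures. These are accessible through transfer operators, and they do occur as stationary measures of other driven systems \cite{KLS}. Our main conclusion is that for polymers they give nothing new. For site weights this reads as follows. (Definitions are in Section \ref{sec2}. The class of Gibbs measures used there allows unbounded spins, unbounded finite-range interactions, and summable interactions of infinite range.)

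\begin{thm}\label{site}
Suppose $u=v=\omega$, where $\omega$ is integrable and non-constant, and $\E e^{-\delta\omega}<\infty$ for some $\delta>0$.\\
(a) At positive temperature, some stationary measure is Gibbs if and only if $e^\omega$ has an inverse-gamma distribution.\\
(b) At zero temperature, some stationary measure is Gibbs if and only if $\omega=a+bX$, where $a\in\R$, $b>0$, and $X$ is exponential or geometric.\\
In both cases, every Gibbs stationary measure is a product measure.
\end{thm}

Thus, for Gaussian, uniform or Bernoulli weights, every stationary measure is non-Gibbsian, at every temperature. Theorem \ref{site} follows from the first of our three general results.
\begin{itemize}
\item For an arbitrary joint law of $(u,v)$, subject to the same moment conditions and to a non-degeneracy condition that cannot be omitted, a stationary measure is Gibbs if and only if it comes from a solution of \eqref{Rinv} (Theorem \ref{main}).
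\item Under further assumptions, a stationary measure that is not a product measure is neither finitely dependent, nor finite-state hidden Markov, nor uniformly mixing, and its strong mixing coefficients decay at most exponentially (Theorem \ref{mixing}).
\item Ganesh, O'Connell and Prabhakar \cite{GOP} conjectured that the fixed points of a discrete-time queue have the large deviation rate function of an exponential tilt of the service distribution. This fails for a service distribution with three atoms (Theorem \ref{gop}).
\end{itemize}

The first two results have a common source, which is most easily described by viewing a row as a queue, with service times $u$ and waiting times $V$. We condition the outgoing increments on a long interval to have average less than $\E u$. This forces the weights in the row to be atypical, at an exponential cost. If the waiting times were small, then the incoming increments would have to be as slow as the outgoing ones. By stationarity, that alone is as unlikely as the event on which we conditioned, so the extra cost of the weights cannot be afforded. Hence the waiting times are large. But where they are large, the outgoing increments copy the weights, and are therefore exchangeable. The conditioning changes a Gibbs measure only by an external field, so the original measure can have had no interaction.

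Detecting non-Gibbsianness by conditioning on an atypical configuration is a familiar strategy from \cite{EFS}, and the study of queueing fixed points through large deviations goes back to \cite{GOP}. Non-Gibbsian steady states have been predicted for driven diffusive systems, see \cite{AE}, and Snoeijer and van Leeuwen \cite{SvL} argued that a related linear model has power law correlations of higher order unless its weights are beta distributed. For last passage percolation, the closest rigorous result we know is that of Alevy and Krishnan \cite{AK}, on the sign of the covariance of an adjacent horizontal and vertical increment. We are not aware of earlier work that excludes a Markov or Gibbs description of these stationary measures. Our results concern increments along a row, and we do not prove that correlations decay polynomially.

Section \ref{sec2} sets out the models and measures. In Section \ref{sec3} we analyse the conditioning, and in Section \ref{sec4} we apply it to Gibbs measures. Section \ref{sec5} treats mixing and large deviations, and Section \ref{sec6} lists some remaining questions.

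\section{Polymer models}\label{sec2}

\subsection{Stationary measures}

Throughout, we assume that $u$ is non-constant, that $u$ and $v$ are integrable, and that
\begin{equation}\label{mom}
\E e^{-\delta u}+\E e^{-\delta v}<\infty\qquad\text{for some }\delta>0.
\end{equation}
We write $m:=\E u$. For a sequence $\eta$ and $i\le j$, we write $\eta(i,j):=\sum_{i<k\le j}\eta_k$.

Let $U=(U_i)_{i\in\Z}$ be stationary and ergodic under the shift, with $\E|U_0|<\infty$ and $\rho:=\E U_0>m$. Let $(u_i,v_i)_{i\in\Z}$ be i.i.d.\ with law $\tilde\mu$, independent of $U$. Define
\begin{equation}\label{loynes}
V_i:=\bigoplus_{j\le i}\big(v_j+u(j,i)-U(j,i)\big),\qquad U'_i:=U_i+V_i-V_{i-1}.
\end{equation}
By the ergodic theorem these are finite, and they satisfy $(U_i',V_i)=R((u_i,v_i),U_i,V_{i-1})$. This is the construction of Loynes \cite{Lo}. We call the law $\M$ of $U$ a \emph{stationary measure} if $U'$ also has law $\M$.

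We will use the following immediate consequences of the recursion. First,
\begin{equation}\label{cons}
U'(i,j)=U(i,j)+V_j-V_i,\qquad U_i'\ge u_i,\qquad V_i\ge v_i.
\end{equation}
In particular, a stationary measure stochastically dominates the law of $(u_i)_{i\in\Z}$. Second, if $V_i>v_i$, then
\begin{equation}\label{copy}
0\le U_i'-u_i\le-\log\big(1-e^{v_i-V_i}\big).
\end{equation}
Third, for $i<j$ and with $(U_k,u_k,v_k)_{k>i}$ held fixed, $V_j$ is a non-decreasing $1$-Lipschitz function of $V_i$. Hence $U'(i,j)$ is a non-increasing $1$-Lipschitz function of $V_i$.

We say that the model has a \emph{plane wave} if there are constants $a,b$ such that
\begin{equation}\label{plane}
(u-a)\oplus(v-b)=0\qquad\text{almost surely},
\end{equation}
that is, if $h_{i,k}=ai+bk$ solves \eqref{hrec}. The beta polymer is an example. A model with site weights never has a plane wave.

\subsection{Gibbs measures}

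For $\eta\in\R^\Z$, let $\eta^x$ be $\eta$ with its zeroth coordinate replaced by $x$. A function of $\eta$ is \emph{local} if it is measurable and depends on finitely many coordinates. We call a shift-invariant law $\M$ \emph{Gibbs} if the conditional law of $\eta_0$ given $(\eta_j)_{j\ne0}$ is proportional to
\[e^{-H(\eta^x)}\lambda(dx).\]
Here $\lambda$ is any probability measure on $\R$, and $H=H_0+H_1$, where
\begin{itemize}
\item $H_0$ is a measurable function of $(\eta_{-d},\dots,\eta_d)$ for some $d$, bounded on bounded sets;
\item $H_1$ is a uniform limit of bounded local functions.
\end{itemize}
This includes the Gibbs measures of all shift-invariant, uniformly absolutely summable potentials. It also includes Markov chains of any order whose transition density with respect to $\lambda$ is locally bounded away from zero and infinity. Examples are Gaussian autoregressions, and all chains on a subset of $\Z$ with positive transition probabilities.

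\begin{lem}\label{dom}
Let $\M$ be Gibbs, and let $\M'$ have density proportional to $e^{-\Phi}$ with respect to $\M$, where $\Phi$ is bounded, measurable and $L$-Lipschitz in each coordinate. For all $k$ and all large $K$, there is a constant $C$, depending only on $H,\lambda,L,k,K$, such that for all measurable $A$,
\[\M'\big((\eta_{-k},\dots,\eta_k)\in A,\ |\eta_i|\le K\text{ for }|i|\le k+d\big)\le C\lambda^{2k+1}(A).\]
\end{lem}
\begin{proof}
Take $K$ with $\lambda([-K,K])>0$. If the neighbours of $j$ within distance $d$ are bounded by $K$, then the conditional density of $\eta_j$ with respect to $\lambda$ varies by at most a constant factor on $[-K,K]$, and so is bounded there. Apply this for $j=-k,\dots,k$ in turn.
\end{proof}

\section{Conditioning on a slow stretch}\label{sec3}

In this section, $\M$ is a stationary measure.

\subsection{The cost of a slow stretch}

We will need to know that there are $r<m$ and $C_0>0$ such that, for all large $n$,
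\begin{equation}\label{cost}
\P\big(U(i,i+n)\le rn\text{ for all }0\le i<n\big)\ge e^{-C_0n}.
\end{equation}

\begin{lem}\label{costlem}
The bound \eqref{cost} holds in each of the following cases:\\
(a) $\rho<\esssup u$;\\
(b) $\M$ is Gibbs and the model has no plane wave.
\end{lem}
\begin{proof}
(a) Choose $b>\rho$, $r'<r<m$ and $K>0$ such that the events $\{u\ge b\}$, $\{v\ge-K\}$ and $\{-K\le u\le r',\,v\le K\}$ have positive probability. For a fixed integer $D$, require that $v_{-Dn}\ge-K$, that $u_j\ge b$ for $-Dn<j\le0$, and that the third event occurs for $1\le j\le 2n$. Require also that $U(-Dn,j)\le\rho(j+Dn)+n$ for $1\le j\le2n$, which has probability tending to one. Together these have probability at least $e^{-C_0n}$ for some $C_0$. By \eqref{loynes}, they imply
\[V_j\ge-K+Dn(b-\rho)-2n(K+|\rho|)-n\ge n,\qquad1\le j\le2n,\]
if $D$ is large. By \eqref{copy}, for large $n$ we then have $U'_j\le r$ for these $j$. Since $U'$ has law $\M$, this proves \eqref{cost}.

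(b) We first show that $\lambda((-\infty,m))>0$. Suppose instead that $a:=\inf\operatorname{supp}\lambda\ge m$. Given $V_0$, the law of $U_1$ is equivalent to $\lambda$, and $(u_1,v_1)$ is independent of $(V_0,U_1)$. Hence, for $x$ in the support $\mathcal V$ of $V_0$ and $(p,q)$ in the support of $\tilde\mu$,
\[T_{p,q}(x):=(p+x-a)\oplus q\in\mathcal V.\]
Since $U_1+V_1-V_0=U_1'\ge a$ almost surely, we also have $T_{p,q}(x)\ge x$. There is a pair with $p<m\le a$, and for this pair the last inequality fails when $x$ is large. So $\mathcal V$ has a maximum $b$. Then $T_{p,q}(b)=b$ for every pair, which is \eqref{plane}, a contradiction.

We may thus choose $r'<r<m$ and a bounded interval $\Lambda\subseteq(-\infty,r']$ with $\lambda(\Lambda)>0$. Call $j$ \emph{good} if $|U_i|\le K$ whenever $|i-j|\le d$. For $J\subseteq\{1,\dots,2n\}$, let $A_J$ be the event that all sites of $J$ are good and
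\[\sum_{1\le j\le2n,\ j\notin J}\big(|r'|+|U_j|\big)\le(r-r')n.\]
Take $K$ so large that $\Lambda\subseteq[-K,K]$ and $\E[|r'|+|U_0|;\,0\text{ is not good}]\le(r-r')/4$. By Markov's inequality, $\bigcup_JA_J$ has probability at least $1/2$, so some $A_J$ has probability at least $2^{-2n-1}$. This event involves the $U_j$ with $j\in J$ only through the constraints $|U_j|\le K$. By the Gibbs property, strengthening these constraints one at a time to $U_j\in\Lambda$ reduces the probability by at most a constant factor each time. The resulting event is contained in that at \eqref{cost}.
\end{proof}

\subsection{A slow stretch forces large vertical increments}

For the rest of the section, assume \eqref{cost}. It is convenient to use a soft form of conditioning. Fix $r_1\in(r,m)$ and a smooth non-decreasing function $\chi$ that equals $0$ on $(-\infty,r]$ and $C_0+1$ on $[r_1,\infty)$. Put $L:=\sup\chi'$. With either $\ell=n$ or $\ell=1$, define
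\[\Phi_n(\eta):=\frac n\ell\sum_{i=0}^{\ell-1}\chi\left(\frac{\eta(i,i+n)}n\right),\qquad Z_n:=\E e^{-\Phi_n(U')},\qquad d\Q_n:=\frac{e^{-\Phi_n(U')}}{Z_n}\,d\P.\]
We use $\ell=n$ in Section \ref{sec4} and $\ell=1$ in Section \ref{sec5}. The function $\Phi_n$ is $L$-Lipschitz in each coordinate. By \eqref{cost}, $Z_n\ge e^{-C_0n}$, and so
\begin{equation}\label{compare}
\Q_n(A)\le e^{C_0n}\P(A)\qquad\text{for every event }A.
\end{equation}

\begin{prop}\label{busy}
Suppose that $\ell=n$, or that $\ell=1$ and $\E e^{-tv}<\infty$ for all $t>0$. Then there is a $\kappa\in(0,1)$ such that
\[\Q_n\big(V_i>\kappa n\text{ for more than }\kappa\ell\text{ values of }i\in[0,\ell)\big)\to1.\]
\end{prop}
\begin{proof}
Let $A_0$ be the complement of the event in the statement. Let $A_1$ be the event that $u(i,i+n)\le r_1n$ for some $i\in[0,\ell)$. By \eqref{mom} and Chernoff's bound, $\P(A_1)\le ne^{-cn}$ for some $c>0$. Off $A_1$ we have $\Phi_n(U')=(C_0+1)n$, because $U'\ge u$. Thus $\Q_n(A_1^c)\le e^{-n}$.

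Let $A_2$ be the event that $v_{i+n}<-\kappa n$ for at most $\kappa\ell$ values of $i\in[0,\ell)$. We have $\P(A_2^c)\le2^n\P(v<-\kappa n)^{\kappa n}$ if $\ell=n$, and $\P(A_2^c)=\P(v<-\kappa n)$ if $\ell=1$. In either case this decays faster than any exponential, so $\Q_n(A_2^c)\to0$ by \eqref{compare}.

On $A_0\cap A_2$, it follows from \eqref{cons} that $U'(i,i+n)\ge U(i,i+n)-2\kappa n$ for all but $2\kappa\ell$ values of $i$. Therefore, on this event,
\[\Phi_n(U')\ge\Phi_n(U)-2\kappa(L+C_0+1)n.\]
Now $U$ is independent of $A_1$, and stationarity gives $\E e^{-\Phi_n(U)}=Z_n$. Hence
\[\Q_n(A_0\cap A_1\cap A_2)\le e^{2\kappa(L+C_0+1)n}\,\P(A_1),\]
which tends to zero if $\kappa$ is small.
\end{proof}

\subsection{Large vertical increments force exchangeability}

Let $I=I_n$ be an integer, possibly random, but independent of the other variables. Set $\tau:=(\partial\Phi_n/\partial\eta_I)(U')\in[0,L]$ if $\ell=n$, and $\tau:=0$ if $\ell=1$. Allowing coordinates to lie in $[-\infty,\infty]$, we regard
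\[\big((U'_{I+j},U_{I+j},V_{I+j},u_{I+j},v_{I+j})_{j\in\Z},\ \tau\big)\]
as an element of a compact space. A subsequential limit $\Q_\infty$ of its law under $\Q_n$ is called a \emph{local limit}, and we denote its coordinates by $(U'_j,U_j,V_j,u_j,v_j)$ and $\tau$.

\begin{lem}\label{swap}
Let $\Q_\infty$ be a local limit under which the weights at $j$ and $j+1$ are finite. If $\ell=1$, suppose also that $I+j<0$. Then the law of $(U',\tau)$ under $\Q_\infty$, restricted to $\{V_j=V_{j+1}=\infty\}$, is invariant under the transposition of $U'_j$ and $U'_{j+1}$.
\end{lem}
\begin{proof}
We work before the limit, with $i:=I+j$. Let $\sigma$ exchange the pairs $(u_i,v_i)$ and $(u_{i+1},v_{i+1})$. This preserves $\P$. For $N>3K>0$, let $W$ be the event that these four weights are bounded by $K$ in absolute value, and let
\[G:=W\cap\{V_{i-1}-U_i\ge N\}\cap\{V_{i-1}-U_i-U_{i+1}\ge N\}.\]
The event $G$ is invariant under $\sigma$. Since $0\le x\oplus y-\max\{x,y\}\le1$, we have
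\begin{equation}\label{sandwich}
W\cap\{V_i,V_{i+1}\ge N+2K+2\}\subseteq G\subseteq W\cap\{V_i,V_{i+1}\ge N-2K\}.
\end{equation}

Put $\varepsilon:=e^{3K-N}$. On $G$, the formula for $R$ gives $0\le U'_k-u_k\le\varepsilon$ for $k=i,i+1$. By \eqref{cons}, applying $\sigma$ therefore changes $V_i$ by at most $2K+\varepsilon$, and $V_{i+1}$ by at most $2\varepsilon$. It changes each later $V_k$ by at most $2\varepsilon$, and leaves earlier ones unchanged. Thus $U'\circ\sigma$ agrees, up to $4\varepsilon$ in each coordinate, with $U'$ transposed at $i,i+1$. Moreover $V_i$ enters at most one term of $\Phi_n(U')$ if $\ell=n$, and none if $\ell=1$. So $\Phi_n(U')$ and $\tau$ change by $O(\varepsilon+K/n)$.

Let $F$ be a continuous function of $((U'_{I+k})_{k\in\Z},\tau)$ on the compact space, and let $F^*$ be the same function evaluated after the transposition. Changing variables by $\sigma$ shows that $\int_G(F-F^*)\,d\Q_n$ tends to zero as $n\to\infty$ and then $N\to\infty$. The claim follows from \eqref{sandwich}, on letting $K\to\infty$ through values that are not atoms of the absolute values of the limiting weights.
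\end{proof}

\section{Gibbs stationary measures and product-form solutions}\label{sec4}

We can now prove our main result.

\begin{thm}\label{main}
Let $\M$ be a stationary measure, at positive or zero temperature. Suppose that $\rho<\esssup u$, or that the model has no plane wave. Then the following are equivalent:\\
(a) $\M$ is Gibbs;\\
(b) $\M$ is a product measure;\\
(c) $\M=\mu^\Z$, and \eqref{Rinv} holds with $\nu$ the law of $V_0$.
\end{thm}

Clearly (c) implies (a). The other two implications are proved in the next two subsections.

\subsection{From the Gibbs property to independence}

\begin{proof}[Proof that (a) implies (b)]
By Lemma \ref{costlem}, the results of Section \ref{sec3} apply. Take $\ell=n$, let $I$ be uniform on $\{0,\dots,n-1\}$, and let $\Q_\infty$ be a local limit. Replacing $I$ by $I+1$ changes $\tau$ by at most $L/n$. Hence $\Q_\infty$ is invariant under the shift, acting trivially on $\tau$.

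\emph{Step 1: an exchangeable component.} Fix $\varepsilon>0$. The $\P$-probability that at least $\varepsilon n$ sites $i\in[0,n)$ have $|u_i|+|v_i|>K$ is at most $2^n\P(|u|+|v|>K)^{\varepsilon n}$. For large $K$, this is less than $e^{-(C_0+1)n}$. By stochastic domination, the same bound holds for sites with $U_i<-K$. By \eqref{compare}, it follows that under $\Q_\infty$ the weights are finite and $U_j>-\infty$ for all $j$.

Since $V_j\le\max\{u_j+V_{j-1}-U_j,v_j\}+1$, we deduce that $V_j=\infty$ implies $V_{j-1}=\infty$. By shift invariance, $\{V_0=\infty\}$ therefore coincides almost surely with
\[B:=\{V_j=\infty\text{ for all }j\}.\]
Proposition \ref{busy} gives $\Q_\infty(B)\ge\kappa$. On $B$, \eqref{copy} shows that $U'=u$, which is finite.

Let $\Pi$ be the law of $(U',\tau)$ restricted to $\{U'\in\R^\Z\}$, and let $\Pi_B$ be its law restricted to $B$. These are shift-invariant measures with $0\ne\Pi_B\le\Pi$. By Lemma \ref{swap}, $\Pi_B$ is exchangeable given $\tau$.

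\emph{Step 2: the Gibbs property in the limit.} We claim that under $\Pi$, the conditional law of $\eta_0$ given $(\eta_j)_{j\ne0}$ and $\tau$ is proportional to
\begin{equation}\label{field}
e^{-H(\eta^x)-\tau x}\lambda(dx).
\end{equation}
The Gibbs property of $\M$ says that $e^{-H(\eta^x)}\lambda(dx)\M(d\eta)$ is invariant under $(\eta,x)\mapsto(\eta^x,\eta_0)$. Multiplying by $\exp(-\Phi(\eta)-\Phi(\eta^x)+\Phi(\eta^0))$, where $\Phi$ is any translate of $\Phi_n$, preserves this invariance. The second derivatives of $\Phi_n$ are $O(1/n)$. So, writing $\Pi_n$ for the law of $((U'_{I+j})_j,\tau)$ under $\Q_n$, we obtain
\begin{equation}\label{dlr}
\iint\zeta(\eta)\big(F(\eta,x,\tau)-F(\eta^x,\eta_0,\tau)\big)e^{-H(\eta^x)-\tau x}\lambda(dx)\,\Pi_n(d\eta,d\tau)=O(1/n).
\end{equation}
Here $F$ is any compactly supported Lipschitz function of $x$, $\tau$ and finitely many coordinates that include $\eta_{-d},\dots,\eta_d$, and $\zeta$ is any $[0,1]$-valued local function that does not depend on $\eta_0$.

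Choose functions $H^{(k)}$ of $(\eta_{-k},\dots,\eta_k)$ with $\varepsilon_k:=\sup|H-H^{(k)}|\to0$. Let $\zeta$ be a continuous, compactly supported function of $(\eta_j)_{0<|j|\le k+d}$. Replacing $H$ by $H^{(k)}$ in \eqref{dlr} produces an error $O(\varepsilon_k)$, uniformly in $n$ and $\zeta$. On the bounded set where the integrand is non-zero, we can approximate $H^{(k)}$ in $L^1(\lambda^{2k+1})$ by uniformly bounded continuous functions. By Lemma \ref{dom}, whose bound is inherited by the limit, the error in doing so is small uniformly in $n\le\infty$. We may therefore let $n\to\infty$.

Next let $\zeta$ increase to the indicator that its arguments are finite, and then let $k\to\infty$. We find that $e^{-H(\eta^x)-\tau x}\lambda(dx)\Pi(d\eta,d\tau)$ is invariant under $(\eta,x)\mapsto(\eta^x,\eta_0)$. In other words, the product of the conditional law of $\eta_0$ with the measure \eqref{field} is symmetric. The two factors are then proportional, as claimed.

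\emph{Step 3: there is no interaction.} The density $d\Pi_B/d\Pi$ is shift-invariant. Approximating it by local functions and shifting, we see that it agrees almost everywhere with a function of $\tau$ and $(\eta_j)_{j\ge1}$. Hence \eqref{field} also describes the conditional law of $\eta_0$ under $\Pi_B$.

On the other hand, by de Finetti's theorem, under $\Pi_B$ the coordinates are i.i.d.\ given $\tau$ and their limiting empirical measure, and the latter is a function of $(\eta_j)_{j\ge1}$. Consequently there are a number $\tau$ and a probability measure $\gamma$ such that \eqref{field} is proportional to $\gamma$ for $\gamma^\Z$-almost every $\eta$. In particular $\gamma$ is equivalent to $\lambda$, with density $f$ say, and the function
\[\Delta(x,y,\eta):=H(\eta^x)-H(\eta^y)+\tau(x-y)+\log f(x)-\log f(y)\]
vanishes $\lambda^2\times\gamma^\Z$-almost everywhere.

Let $\Delta_k$ be defined in the same way from $H^{(k)}$. It is local, and $|\Delta_k|\le2\varepsilon_k$ almost everywhere with respect to the relevant power of $\lambda$. The finite-dimensional marginals of $\M$ are absolutely continuous with respect to these powers, by Lemma \ref{dom}. Hence $|\Delta|\le4\varepsilon_k$ holds $\lambda^2\times\M$-almost everywhere, for every $k$. So under $\M$, the conditional law of $\eta_0$ given the other coordinates is proportional to $e^{\tau x}\gamma(dx)$. This does not depend on the other coordinates, and thus $\M$ is a product measure.
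\end{proof}

\subsection{From independence to the product-form equation}

Equation \eqref{Rinv} asks that $U_0'$ be independent of $V_0$, which is not part of statement (b).

\begin{proof}[Proof that (b) implies (c)]
Let $\M=\mu^\Z$. By \eqref{mom} and stochastic domination, $M_s:=\E e^{-sU_0}$ is finite for $0<s\le\delta$. For all small $s>0$, the law $\mu_s(dx):=M_s^{-1}e^{-sx}\mu(dx)$ has mean greater than $m$. Fix such an $s$.

Let $c_n(x)$ be the expectation of $e^{-sV_n}$ when the recursion is started from $V_0=x$, and $U_1,U_2,\dots$ are i.i.d.\ with law $\mu_s$. In this setting, $V_n$ converges in law to the finite variable given by \eqref{loynes} with input $\mu_s^\Z$, whatever the value of $x$. Since $V_n\ge v_n$, the variables $e^{-sV_n}$ are uniformly integrable. So $c_n(x)\le\E e^{-sv}$, and $c_n(x)$ converges to a constant $c>0$.

Let $A$ be an event determined by $U_0'$. As $U'$ is i.i.d., \eqref{cons} gives
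\[M_s^n\,\P(A)=\E\big[e^{-sU'(0,n)};A\big]=M_s^n\,\E\big[e^{sV_0}c_n(V_0);A\big].\]
Fatou's lemma shows that $\E e^{sV_0}<\infty$, and then dominated convergence gives $\E[e^{sV_0};A]=\P(A)/c$. Thus the conditional Laplace transform of $V_0$ given $A$ does not depend on $A$, for all $s$ in an open interval. It follows that $V_0$ is independent of $U_0'$. Since $(U_0',V_0)=R((u_0,v_0),U_0,V_{-1})$, and the three arguments are independent, this is \eqref{Rinv}.
\end{proof}

For site weights, we can finish by using the bijections of \cite{CN,CS}.

\begin{proof}[Proof of Theorem \ref{site}]
Suppose $\M$ is a Gibbs stationary measure. There is no plane wave, so by Theorem \ref{main}, $\M$ is a product measure and $U_0'$ and $V_0$ are independent. With $Y:=U_0-V_{-1}$, which is independent of $\omega_0$, we have
\[U_0'=\omega_0+(0\oplus Y),\qquad V_0=\omega_0+(0\oplus(-Y)),\qquad U_0'-V_0=Y.\]
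In particular, $U_0'$ and $V_0$ are non-constant.

At positive temperature, the independent variables $e^{-U_0'}$ and $e^{-V_0}$ have sum $e^{-\omega_0}$, which is independent of their ratio. By Lukacs' theorem \cite{Lu}, non-constant positive variables with this property are gamma distributed with a common scale. Hence so is $e^{-\omega_0}$.

At zero temperature, the independent variables $U_0'$ and $V_0$ have minimum $\omega_0$, which is independent of their difference. By Crawford's theorem \cite{Cr}, non-constant variables with this property are both exponential or both geometric, after a common increasing affine map. Hence so is $\omega_0$.

Conversely, the listed models are well known to have product stationary measures, see \cite{JRA,S} and \cite[Section 4]{CS}.
\end{proof}

\begin{rem}\label{sharp}
The hypothesis of Theorem \ref{main} cannot be omitted. At zero temperature, take $v=0$ and $u\le a$. Any input with $U_i\ge a$ for all $i$ gives $V=0$ and $U'=U$. So every ergodic, integrable process of this kind is stationary, including many Gibbs measures that are not product measures.
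\end{rem}

\section{Mixing and large deviations}\label{sec5}

\subsection{Mixing conditions}

A process can have short-range dependence without being Gibbs, so we next consider mixing conditions. Let $\mathcal F_-$ be generated by $(\eta_j)_{j\le0}$, and $\mathcal F_k$ by $(\eta_j)_{j>k}$. Set
\[\alpha(k):=\sup|\M(A\cap B)-\M(A)\M(B)|,\qquad\varphi(k):=\sup|\M(A\,|\,B)-\M(A)|,\]
where the suprema are over $A\in\mathcal F_-$ and $B\in\mathcal F_k$ with $\M(B)>0$. We also consider the condition that, for some $g$ and $C$,
\begin{equation}\label{psi}
\M(A\cap B)\le C\M(A)\M(B)\qquad\text{for all }A\in\mathcal F_-,\ B\in\mathcal F_g.
\end{equation}
This holds for finitely dependent processes, for $\psi$-mixing processes, and for hidden Markov processes with finitely many hidden states.

\begin{thm}\label{mixing}
Suppose $\E e^{-tu}+\E e^{-tv}<\infty$ for all $t>0$. Let $\M$ be a stationary measure with $\rho<\esssup u$ that is not a product measure.\\
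(a) Condition \eqref{psi} fails for every $g$ and $C$.\\
(b) If also $\E e^{tu}+\E e^{tv}<\infty$ for all $t>0$, then $\varphi(k)$ does not tend to zero, and there is a constant $C$ such that $\alpha(k)\ge e^{-Ck}$ for all large $k$.
\end{thm}

For example, by Theorem \ref{site}, both conclusions hold for every stationary measure of the model with Gaussian site weights.

\begin{proof}
Lemma \ref{costlem}(a) gives \eqref{cost}. Take $\ell=1$, so that $\Phi_n(U')=f_n(U'(0,n))$, where $f_n(x):=n\chi(x/n)$ is non-decreasing and $L$-Lipschitz. By Proposition \ref{busy}, $\Q_n(V_0>\kappa n)\to1$. We show that, if either conclusion fails, then there are deterministic $I_n\le0$ and a local limit such that:
\begin{enumerate}
\item[(i)] the law of $(U_j')_{j\le0}$ is bounded by a multiple of its law under $\M$;
\item[(ii)] $V_j=\infty$ for all $j\le0$.
\end{enumerate}

Let us first see that this is impossible. Fix $i\le0$ and a large $K$, and replace $(u_i,v_i)$ by an independent pair conditioned to lie in $[-K,K]^2$. On $\{U_i'\le K\}$ we have $V_i\le K+V_{i-1}-U_i$, so the replacement decreases $V_i$ by at most $2K$. It thus increases $U'(0,n)$ by at most $2K$. Consequently, for any measurable $D\subseteq\R^2$,
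\[\Q_n\big(U_i'\le K,\ (u_i,v_i)\in D\big)\le e^{2KL}\,\frac{\tilde\mu(D)}{\tilde\mu([-K,K]^2)}.\]
Together with (i), this shows that the limiting weights at all $j\le0$ are finite. By (ii) and Lemma \ref{swap}, the sequence $(U_j')_{j\le0}$ is exchangeable under $\Q_\infty$. Its empirical distribution of blocks of any given length therefore converges almost surely to a product measure. By (i) and ergodicity, it also converges to the corresponding marginal of $\M$. So $\M$ is a product measure, a contradiction.

(a) Suppose \eqref{psi} holds, and take $I=0$. Replace the weights at $1,\dots,g$ by independent pairs conditioned to lie in $[-K,K]^2$. This increases $V_g$, and hence $U'(0,n)$, by at most $W:=\sum_{j=1}^g(K+u_j^-+v_j^-)$. The variable $W$ is independent of the new configuration, and $\E e^{LW}<\infty$. In the new configuration, $U'(g,n)\le U'(0,n)+gK$. So, for any event $A$ determined by $(U_j')_{j\le0}$,
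\[Z_n\Q_n(A)\le C_1\E\big[e^{-f_n(U'(g,n))};A\big]\le C_2\P(A)\,\E e^{-f_n(U'(g,n))}\le C_3\P(A)Z_{n-g}.\]
The second step is \eqref{psi}, and the third uses $|f_n-f_{n-g}|\le g\sup_y|\chi(y)-y\chi'(y)|$. Since $Z_n\ge e^{-C_0n}$, the ratio $Z_{n-g}/Z_n$ is bounded along a subsequence. This gives (i).

For (ii), write $V_{-k}=V_0-U'(-k,0)+U(-k,0)$. The second term is tight along the subsequence. By stochastic domination and \eqref{compare}, the third exceeds $-\kappa n/2$ with $\Q_n$-probability tending to one.

(b) For $\beta\in(0,1)$, let
\[X:=\sum_{-2\beta n<j\le0}\big(|u_j|+|v_j|+U_j^-+1\big).\]
The recursion gives $V_0\le V_i^++X$ for $-2\beta n\le i\le0$. By the moment assumptions and stochastic domination, for each $t>0$ there is a $C_t$ with $\E e^{tX}\le C_t^{2\beta n+1}$. Choosing first $t$ large and then $\beta$ small, we get $\P(X>\kappa n/2)\le e^{-(C_0+1)n}$ for large $n$. By \eqref{compare}, (ii) then holds for $I=-k_n$, where $k_n:=\lfloor\beta n\rfloor$.

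The density of $\Q_n$ is a function of $(U_j')_{j\ge1}$ bounded by $e^{C_0n}$. So, for $A$ determined by $(U_j')_{j\le-k_n}$,
\[|\Q_n(A)-\P(A)|\le\min\big\{\varphi(k_n),\ e^{C_0n}\alpha(k_n)\big\}.\]
If either assertion of (b) fails, then the right-hand side tends to zero along a subsequence, which gives (i).
\end{proof}

\subsection{Rate functions}

At zero temperature, setting $u=-S$, $v=0$, $U=-A$ and $U'=-D$ gives the discrete-time queue
\begin{equation}\label{lindley}
V_i=\max\{V_{i-1}+A_i-S_i,0\},\qquad D_i=A_i+V_{i-1}-V_i,
\end{equation}
with arrivals $A$, i.i.d.\ services $S$ and departures $D$. A \emph{fixed point} is a shift-invariant arrival process, independent of $S$, for which \eqref{lindley} has a finite, jointly shift-invariant solution with $D$ distributed as $A$. Here we do not require ergodicity.

In \cite{GOP}, it was shown that the rate functions of exponential tilts of the service distribution are preserved by the queue, and it was conjectured that fixed points have these rate functions. This would mean that the averages $A(0,n)/n$ have the large deviations of an explicit i.i.d.\ sequence, even when $A$ is not i.i.d. The following example shows that they need not. The point is that rare zero services at many different servers can combine to produce a long gap.

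\begin{thm}\label{gop}
Let $S$ take the values $0,1,3$ with probabilities $p,\frac12-p,\frac12$, where $p>0$ is sufficiently small. There is a fixed point with mean $1$. For no such fixed point does $A(0,n)/n$ satisfy a large deviation principle with the Cram\'er rate function of an exponential tilt of the law of $S$.
\end{thm}
\begin{proof}
Pass an arrival process $A$ through $T$ independent queues in series, with services $S_{i,k}$ and with queue lengths $V_{i,k}$ given by \eqref{loynes}. Define $h$ by $h_{0,0}=0$, $h_{i-1,0}-h_{i,0}=A_i$ and $h_{i,k}-h_{i,k-1}=V_{i,k}$. Then $h$ solves \eqref{hrec}, and the number of departures from the last queue in $(0,n]$ is $h_{0,T}-h_{n,T}$. Moreover,
\begin{equation}\label{paths}
h_{0,T}=\sup_{x\ge0}\ \max_\pi\big(A(-x,0)-S(\pi)\big).
\end{equation}
Here $\pi$ ranges over the $\binom{x+T-1}{x}$ up-right paths from $(-x,1)$ to $(0,T)$, and $S(\pi)$ is the sum of the services on the horizontal steps of $\pi$. For small $p$, we have
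\begin{equation}\label{w}
e^{\sqrt p}\,\E e^{1-S}\le3/5.
\end{equation}

\emph{Existence.} Take $A\equiv1$. By \eqref{paths} and \eqref{w},
\[\E e^{h_{0,T}}\le\sum_{x\ge0}\binom{x+T-1}{x}(3/5)^x=(5/2)^T,\]
so $\sum_{k=1}^T\E V_{0,k}\le T$. All the departure processes have mean $1$ and take values in $[0,3]$. Hence the laws of $(A,S,V,D)$ at a uniformly chosen queue are tight as $T\to\infty$. Any limit point gives a fixed point with mean $1$.

\emph{The conjectured rate.} Suppose that a fixed point with mean $1$ has a rate function of the stated form. Its averages, in either direction, then converge almost surely to the mean of the tilt, which must be $1$. The tilt with mean $1$ gives $0,1,3$ probabilities proportional to $p$, $(\frac12-p)p^{1/3}$ and $p/2$. So it gives $0$ probability at most $3p^{2/3}$. A sum of $n$ such variables can be at most $n/10$ only if at least $9n/10$ of them vanish. By Cram\'er's theorem and the assumed large deviation upper bound,
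\begin{equation}\label{upper}
\limsup_{n\to\infty}\P\big(A(0,n)\le n/10\big)^{1/n}\le2(3p^{2/3})^{9/10}\le6p^{3/5}.
\end{equation}

\emph{A cheaper way to produce a gap.} Feed this fixed point into the series of queues. Its rate is almost surely $1<\E S$, so the finite stationary solution of \eqref{lindley} is the one given by \eqref{loynes}, see \cite{Lo}. Thus every departure process is distributed as $A$. We claim that
\begin{equation}\label{flux}
\P\big(h_{0,T}\le50\sqrt p\,T\big)\to1\qquad\text{as }T\to\infty.
\end{equation}
There is a finite random variable $Y\ge0$ with $A(-x,0)\le Y+(1+\sqrt p)x$ for all $x\ge0$. By \eqref{w}, the probability that $(1+\sqrt p)x\ge S(\pi)$ for some path with $x>20T$ is at most
\[\sum_{x>20T}\binom{x+T-1}{x}(3/5)^x\le(3/4)^{20T}5^T\to0.\]
For $x\le20T$, we bound $x-S(\pi)$ by the number of zero services on $\pi$. With $q:=\lceil20\sqrt p\,T\rceil$, the probability that some such path has at least $q$ zero services is at most
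\[\binom{20T}{q}\binom{T+q-1}{q}p^q\le\left(\frac{40e^2T^2p}{q^2}\right)^q\le\left(\frac{e^2}{10}\right)^q\to0.\]
Outside these two events, \eqref{paths} gives $h_{0,T}\le Y+40\sqrt p\,T$. This proves \eqref{flux}.

Now take $T:=\lfloor n/(500\sqrt p)\rfloor$, so that $h_{0,T}\le n/10$ with probability tending to one. Consider the event that some up-right path from $(0,1)$ to $(n,T)$ uses only zero services. It involves only columns $i\ge1$, so it is independent of $h_{0,T}$, and it implies $h_{n,T}\ge h_{0,0}=0$. It occurs if the path that steps right whenever the service is zero, and up otherwise, first reaches column $n$ in row $T$. Its probability is therefore at least
\[\binom{T+n-2}{n-1}p^n(1-p)^{T-1}\ge(T/n)^{n-1}p^n(1-p)^T.\]
When both events occur, there are at most $n/10$ departures from the last queue in $(0,n]$. Hence, for small $p$,
\[\liminf_{n\to\infty}\P\big(A(0,n)\le n/10\big)^{1/n}\ge\sqrt p/600.\]
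This contradicts \eqref{upper} when $p$ is small enough.
\end{proof}

\section{Open problems}\label{sec6}

The following questions are not answered by our arguments.
\begin{enumerate}
\item Does $\alpha(k)$ decay only polynomially for the non-solvable models? This is suggested by \cite{SvL}. Our conditioning has a cost that is exponential in the distance over which we control its influence, and so it gives only the bound of Theorem \ref{mixing}(b).
\item Does Theorem \ref{site} hold for the increments along an antidiagonal? The proof uses that a row decouples from the one below when the vertical increments are large, and we do not know a substitute for this.
\item Can \eqref{mom} be removed? For bounded site weights, can the condition $\rho<\esssup u$ be removed from Theorem \ref{mixing}?
\item What is the true rate function of a stationary measure? In particular, does the prediction of \cite{GOP} hold only when \eqref{Rinv} has a solution?
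\end{enumerate}

\end{document}
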